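\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\tdl}{\tilde\delta}
\newcommand{\dirac}{\boldsymbol d}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\title[Edges in the separable covariance model]
{The edges of the limiting spectral measure\\ of separable covariance matrices\\ with arbitrary population spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be the limiting spectral measure of $D^{1/2}X\widetilde DX^*D^{1/2}$, where $X$ has independent and identically distributed entries. Couillet and Hachem proved that the density of $\mu$ vanishes like a square root at those edges of its support which satisfy a regularity assumption. \\
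This paper treats all edges, with no assumption on the limiting spectral measures of $D$ and $\widetilde D$. At every edge $a>0$, the ratio of the density to $\sqrt{|x-a|}$ is shown to have a finite limit. This limit is computed, and a necessary and sufficient condition is given for it to be positive. When it is zero, the order of the mass of $\mu$ near $a$ is determined. The cubic root cusps and the behavior at the origin are characterized in the same generality. \\
Bounds that are uniform in the two population spectra are also obtained. One of them says that, for a given dimension ratio and upper edge, the Marchenko--Pastur law has the largest density near that edge.
\end{abstract}

\maketitle

\section{Introduction and problem statement}

Let $X_n$ be an $N\times n$ matrix with independent and identically distributed centered entries of variance $1/n$, and let $\Sigma_n=D_n^{1/2}X_n\widetilde D_n^{1/2}$, with $D_n$ and $\widetilde D_n$ deterministic, Hermitian and nonnegative. Suppose that $N/n\to c>0$ and that the spectral measures of $D_n$ and $\widetilde D_n$ tend to probability measures $\nu$ and $\tilde\nu$, both different from the Dirac measure $\dirac_0$. The spectral measure of $\Sigma_n\Sigma_n^*$ then has a deterministic limit $\mu$ \cite{Zhang}, which we call the law associated with $(c,\nu,\tilde\nu)$. An \emph{edge} of $\mu$ is an end point of a connected component of $\RR\setminus\supp(\mu)$.

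Extending the work of Silverstein and Choi \cite{SC} on the case $\tilde\nu=\dirac_1$, Couillet and Hachem \cite{CH} showed that $\mu$ has a continuous density $f$ on $(0,\infty)$ and described its support. Their Theorem~3.3 gives a square root law at an edge $a>0$, provided that the solution of the master equations at $a$ stays away from the singularities created by $\nu$ and $\tilde\nu$. The same restriction appears in the work on edge fluctuations \cite{Yang}. Even for $\tilde\nu=\dirac_1$, the remaining edges are set aside as delicate in the survey \cite{HHNs}.

Later results are of two kinds. The first kind describes the density under structural assumptions. Square root edges and cubic root cusps were obtained by Hachem, Hardy and Najim \cite{HHN} for $\tilde\nu=\dirac_1$, together with the hard edge, and by Alt \cite{Alt} for a class of variance profiles. Ji \cite{Ji} and Moreillon \cite{Mor} treated free convolutions of measures whose densities have power law end points with exponents in $(-1,1)$. For $\tilde\nu=\dirac_1$ and an exponent $\beta>1$, Kwak, Lee and Park \cite{KLP}, following Lee and Schnelli \cite{LS}, showed that $f$ inherits the exponent $\beta$ at the upper edge when $c$ is strictly below a threshold. For the free convolution of a semicircle law with a density having an analytic singular point, Claeys, Kuijlaars, Liechty and Wang \cite{CKLW} also studied the threshold itself. Their conditions on inverse moments are the prototypes of those found below.

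The second kind allows general measures and gives upper bounds. Biane \cite{Bia97} proved a H\"older estimate of order $1/3$ for free convolutions with a semicircle law. Bercovici, Wang and Zhong \cite{BWZ} extended it to convolutions with freely infinitely divisible laws; see also \cite[Lemma~C.5]{SKD} for sample covariance matrices. Ben Arous, Bourgade and McKenna \cite[Proposition~A.1]{BBM} proved a square root upper bound at the two extreme edges of a free convolution with a semicircle law.

In this paper, nothing further is assumed on $\nu$ and $\tilde\nu$. The main result, Theorem~\ref{th-edge}, gives a necessary and sufficient condition for the square root law at any edge $a>0$. When the condition fails, it gives matching upper and lower estimates of the mass of $\mu$ near $a$; in that case only upper bounds are claimed for the density itself. Theorems~\ref{th-cusp} and~\ref{th-zero} deal with the cusps and with the origin. These results rely on the global estimates of Section~\ref{sec-global}, whose constants depend on $c$ alone. They include a square root bound at every edge, with the optimal power of the length of the adjacent gap, and an extremal property of the Marchenko--Pastur law.

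\subsection{The master equations}
The law $\mu$ is usually described through the system
\begin{equation}\label{master0}
\delta=c\int\frac{t\,\nu(dt)}{-z(1+\tdl t)},\qquad
\tdl=\int\frac{t\,\tilde\nu(dt)}{-z(1+\delta t)} .
\end{equation}
Let $\alpha_1$ and $\alpha_2$ be the images by $t\mapsto-1/t$ of the restrictions of $c\nu$ and $\tilde\nu$ to $(0,\infty)$. These are measures on $(-\infty,0)$, with masses $k_1\in(0,c]$ and $k_2\in(0,1]$. With $\omega_1=\tdl$ and $\omega_2=\delta$, the system reads
\begin{equation}\label{master}
z\omega_2=\int g_1\,d\alpha_1,\qquad z\omega_1=\int g_2\,d\alpha_2,
\qquad\text{where } g_j=\frac1{s-\omega_j}.
\end{equation}
We view $g_j$ as a function of $s$, and $\|g_j\|$ is its norm in $L^2(\alpha_j)$. We write $\CC_+=\{\Im z>0\}$, $\HH=\{\Im z\ge0\}\setminus\{0\}$ and $\kappa=(1+\sqrt c)^2$.

\begin{proposition}[\cite{Zhang}; {\cite[Sections 1.1, 2, 3.1 and 3.2]{CH}}]\label{known}
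\leavevmode
\begin{enumerate}
\item[(a)] For $z\in\CC_+$, the system \eqref{master} has exactly one solution $(\omega_1(z),\omega_2(z))$ in $\CC_+^2$. It satisfies $\|g_1\|\|g_2\|<|z|$ and
\[
w(z):=-z\omega_1(z)\omega_2(z)=c\int\frac t{t-z}\,\mu(dt).
\]
Moreover, $c\mu((0,\infty))=\min(k_1,k_2)$.
\item[(b)] Each $\omega_j$ is the Stieltjes transform of a nonzero positive measure on $\RR_+$ whose support agrees with $\supp(\mu)$ away from zero, and it extends continuously to $\HH$. For $x>0$ one has $\Im w(x)=\pi cxf(x)$, and $f(x)>0\Leftrightarrow\Im\omega_1(x)>0\Leftrightarrow\Im\omega_2(x)>0$.
\item[(c)] A point $x>0$ lies outside $\supp(\mu)$ if and only if \eqref{master} has, for $z=x$, a real solution with $\omega_j\notin\supp(\alpha_j)$ for $j=1,2$ and $\|g_1\|\|g_2\|<x$. This solution is then $(\omega_1(x),\omega_2(x))$.
\end{enumerate}
\end{proposition}

We write $g_j(z)$ for the function $s\mapsto(s-\omega_j(z))^{-1}$. The following consequences will be used throughout.

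\begin{itemize}
\item Since $|g_j|\ge(|s|+|\omega_j|)^{-1}$, both norms $\|g_j(z)\|$, $z\in\CC_+$, are bounded below near any point of $\HH$. Hence they are also bounded above. By Fatou's lemma,
\begin{equation}\label{stab}
\|g_1(z)\|\,\|g_2(z)\|\le|z|,\qquad z\in\HH .
\end{equation}
In particular, $\omega_j(z)$ is never an atom of $\alpha_j$. A bounded sequence in $L^2$ that converges almost everywhere converges weakly. Thus $z\mapsto g_j(z)$ is \emph{weakly continuous} on $\HH$, and \eqref{master} holds on $\HH$. For $x>0$, its imaginary part gives
\begin{equation}\label{imag}
x\Im\omega_2=\|g_1\|^2\Im\omega_1,\qquad x\Im\omega_1=\|g_2\|^2\Im\omega_2 .
\end{equation}
So \eqref{stab} is an equality when $f(x)>0$.

\item We have $sg_j=1+\omega_jg_j$ and $w=-\omega_j\int g_j\,d\alpha_j=k_j-\int sg_j\,d\alpha_j$. By \eqref{master}, \eqref{stab} and the Cauchy--Schwarz inequality,
\begin{equation}\label{apriori}
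\|\omega_1g_1\|^2\le k_2,\quad \|\omega_2g_2\|^2\le k_1,\quad |w|^2\le k_1k_2\le c,\quad \|sg_j\|^2\le\kappa .
\end{equation}

\item For $z,z'\in\HH$, mark with a prime the values at $z'$, and set $K_j=\int g_jg_j'\,d\alpha_j$ and $\ell_j=\int|s|g_jg'_j\,d\alpha_j$. Subtracting the equations at $z$ and $z'$ gives
\begin{align*}
(z-z')\omega_2'+z(\omega_2-\omega_2')&=K_1(\omega_1-\omega_1'),\\
(z-z')\omega_1+z'(\omega_1-\omega_1')&=K_2(\omega_2-\omega_2').
\end{align*}
Eliminating $\omega_2-\omega_2'$ and using $K_2\omega_2'+z\omega_1=-\ell_2$, we get
\begin{equation}\label{two}
w-w'=\ell_j(\omega_j-\omega_j'),\qquad (zz'-K_1K_2)(w-w')=(z-z')\ell_1\ell_2 .
\end{equation}

\item The function $\Xi_z=z^{-1}g_1(z)\otimes g_2(z)$ has norm at most one in $L^2(\alpha_1\otimes\alpha_2)$. Its integral is $-w$, and that of $\Xi_z\Xi_{z'}$ is $K_1K_2/(zz')$. Hence, if $w\ne w'$,
\begin{equation}\label{key}
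\frac{|w-\overline{w'}|^2}{c}\le\|\Xi_z-\overline{\Xi_{z'}}\|^2
\le2\,\Re\frac{(z-z')\ell_1\ell_2}{zz'(w-w')} .
\end{equation}
This is a quantitative form of the argument that proves \cite[Lemma~3.3]{CH}.
\end{itemize}

\section{Some global properties of $\mu$}\label{sec-global}

We begin with a version of the H\"older estimates of \cite{Bia97,BWZ} that is explicit and scale invariant.

\begin{proposition}\label{holder}
For all $z,z'\in\HH$,
\[
|w(z)-w(z')|^3\le2c\kappa\,\frac{|z-z'|}{\max(|z|,|z'|)} .
\]
\end{proposition}
\begin{proof}
By \eqref{stab} and \eqref{apriori}, $|\ell_1\ell_2|\le\|sg_1\|\|sg_2\|\|g_1'\|\|g_2'\|\le\kappa|z'|$. The same bound holds with $|z|$. As $\Im w,\Im w'\ge0$, we have $|w-w'|\le|w-\overline{w'}|$, and \eqref{key} gives the result.
\end{proof}

Next we express the distribution function of $\mu$. Let
\[
F(\psi)=\pi^{-1}(\psi-\sin\psi\cos\psi),\qquad\psi\in[0,\pi].
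\]
This function increases from $0$ to $1$, and $F(\pi-\psi)=1-F(\psi)$. With absolute constants,
\begin{equation}\label{Fbound}
F(\psi)\gtrsim\sin^3\psi\ \text{ on }[0,\pi],\qquad F(\psi)\lesssim\sin^3\psi\ \text{ on }[0,\pi/2].
\end{equation}

\begin{proposition}\label{cdf}
For every $x>0$, with arguments taken in $[0,\pi]$,
\[
c\mu((x,\infty))=\sum_{j=1}^2\int F\big(\arg(\omega_j(x)-s)\big)\,\alpha_j(ds).
\]
\end{proposition}
\begin{proof}
We use the logarithmic potential, as in the computation of the mutual information in \cite{HLN}. The functions
\[
z\omega_1\omega_2+\sum_j\int\log\frac{\omega_j-s}{1-s}\,\alpha_j(ds)
\quad\text{and}\quad
c\int\log\frac{1-t/z}{1+t}\,\mu(dt)
\]
are holomorphic on $\CC\setminus\RR_+$ and real on $(-\infty,0)$. By \eqref{master}, both have derivative $-w/z$. Their imaginary parts therefore agree. Letting $z\in\CC_+$ tend to $x$,
\[
\pi c\mu((x,\infty))=x\Im(\omega_1\omega_2)+\sum_j\int\arg(\omega_j-s)\,\alpha_j(ds).
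\]
Finally, $x\Im(\omega_1\omega_2)=\sum_j\int\Im\omega_j\,\Re g_j\,d\alpha_j$ by \eqref{master}, and $\Im\omega_j\,\Re g_j=-\sin\psi\cos\psi$ for $\psi=\arg(\omega_j-s)$.
\end{proof}

\begin{theorem}\label{th-unif}
\leavevmode
\begin{enumerate}
\item[(i)] Let $a,b>0$ be the end points, in either order, of a nonempty open interval that does not meet $\supp(\mu)$. If $x\ge b/2$ and $a$ lies between $b$ and $x$, then
\[
f(x)\le\frac{4\kappa}{\pi c\,x^{4/3}}\ \frac{|x-a|^{1/2}}{|x-b|^{1/6}} .
\]
\item[(ii)] Suppose that $\supp(\mu)\subset[0,a]$, and let $a_-=a(1-\sqrt c)^2/\kappa$. Then
\[
f(x)\le\frac{\kappa}{2\pi c\,a\,x}\sqrt{(a-x)(x-a_-)}
\qquad\text{for }\ \frac{1+c}{\kappa}\,a\le x\le a .
\]
Equality holds for the Marchenko--Pastur law, given by $\nu=\dirac_{a/\kappa}$ and $\tilde\nu=\dirac_1$.
\end{enumerate}
\end{theorem}

Part (i) uses a reduction to the sample covariance case. It is a familiar consequence of the multiplicativity of the $S$-transform, and a proof is included in the appendix.

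\begin{lemma}\label{reduc}
There is a probability measure $\tau\ne\dirac_0$ on $\RR_+$ such that $\frac c\kappa\mu+(1-\frac c\kappa)\dirac_0$ is the law associated with $(1,\tau,\dirac_1)$. The function $\omega_1$ of this triple is $-1/\Omega$, where $\Omega(z)=z/(1-w(z)/\kappa)$, and
\[
z=\Omega(z)-\int\frac{t\,\Omega(z)}{t-\Omega(z)}\,\tau(dt),\qquad z\in\CC_+ .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th-unif}]
In both parts we may assume that $f(x)>0$.

(i) Since $|w|/\kappa\le\sqrt c/\kappa\le1/4$, the function $\Omega$ is continuous on $\HH$, and
\begin{equation}\label{imOmega}
\Im\Omega(x)=\frac{x\,\Im w(x)/\kappa}{|1-w(x)/\kappa|^2}\ge\frac{16}{25}\,\frac{\pi c\,x^2f(x)}{\kappa}.
\end{equation}
For $y$ strictly between $a$ and $b$, the number $\Omega(y)$ is positive. By Proposition~\ref{known} for $(1,\tau,\dirac_1)$, it increases with $y$ and stays outside $\supp(\tau)$. Lemma~\ref{reduc} gives
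\[
\frac{x-y}{\Omega(x)-\Omega(y)}=1-\int\frac{t^2\,\tau(dt)}{(t-\Omega(x))(t-\Omega(y))}.
\]
Taking imaginary parts,
\[
\frac{x-y}{|\Omega(x)-\Omega(y)|^2}=\int\frac{t^2\,\tau(dt)}{|t-\Omega(x)|^2\,(t-\Omega(y))}.
\]
The right hand side increases with $y$. Whether $b<a<x$ or $x<a<b$, it follows that
\begin{equation}\label{mono}
|\Omega(x)-\Omega(a)|^2\le\frac{|x-a|}{|x-b|}\,|\Omega(x)-\Omega(b)|^2 .
\end{equation}
Put $u=|x-b|/x\le1$. By Proposition~\ref{holder}, $|w(x)-w(b)|/\kappa\le u^{1/3}/2$. Hence
\[
|\Omega(x)-\Omega(b)|\le\tfrac43xu+\tfrac89xu^{1/3}\le\tfrac{20}9xu^{1/3}.
\]
We conclude by \eqref{imOmega} and \eqref{mono}, since $\frac{25}{16}\cdot\frac{20}9<4$.

(ii) We replace each $\alpha_j$ by a single atom, in the manner of the Chebyshev--Markov inequalities. Let $\mathbb E_j$ be the expectation for the probability measure $|g_j(x)|^2\alpha_j/\|g_j(x)\|^2$. Set $\theta_j=-\mathbb E_js>0$ and $b_j=\|g_j(x)\|^2|\theta_j+\omega_j(x)|^2$. Then $b_j\le k_j$ by Jensen's inequality, and $\int g_j(x)\,d\alpha_j=-b_j/(\theta_j+\omega_j(x))$. So $\omega_j=\theta_jw/(b_j-w)$ at $x$, and the relation $w=-x\omega_1\omega_2$ becomes
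\[
(b_1-w)(b_2-w)+x\theta_1\theta_2w=0 .
\]
As $w=w(x)$ is not real,
\begin{equation}\label{roots}
|w|^2=b_1b_2,\qquad 2\Re w=b_1+b_2-x\theta_1\theta_2 .
\end{equation}

On $(a,\infty)$, the function $\omega_j$ increases to $0$ and avoids $\supp(\alpha_j)$. For $y>a$, this support thus lies to the left of $\omega_j(y)$, and $p_j=-\omega_j(y)$ belongs to $(0,\theta_j)$. The function $s\mapsto|s-\omega_j(x)|^2/(\omega_j(y)-s)$ is convex for $s<\omega_j(y)$, so
\[
yp_2=\|g_1(x)\|^2\,\mathbb E_1\frac{|s-\omega_1(x)|^2}{\omega_1(y)-s}\ge\frac{b_1}{\theta_1-p_1},
\qquad\text{and likewise}\quad yp_1\ge\frac{b_2}{\theta_2-p_2}.
\]
By the Cauchy--Schwarz inequality,
\[
\sqrt{b_1}+\sqrt{b_2}\le\sqrt y\,\big(\sqrt{(\theta_1-p_1)p_2}+\sqrt{p_1(\theta_2-p_2)}\big)\le\sqrt{y\theta_1\theta_2}.
\]
Let $y\downarrow a$ and put $\xi=x/a<1$. Then \eqref{roots} gives $(\Im w)^2\le\Psi(\sqrt{b_1},\sqrt{b_2})$, where
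\[
\Psi(u,v)=u^2v^2-\tfrac14\big(\xi(u+v)^2-u^2-v^2\big)_+^2 .
\]
Where the bracket is positive, $\Psi=\frac14(1-\xi)[\xi(u+v)^4-(u^2-v^2)^2]$, and so $\partial_u\Psi=(1-\xi)(u+v)[\xi(u+v)^2-u(u-v)]>0$. Thus $\Psi$ increases in each variable on $(0,\infty)^2$. For $\xi\ge(1+c)/\kappa$ we obtain
\[
(\Im w)^2\le\Psi(\sqrt c,1)=\tfrac14\kappa^2(1-\xi)(\xi-a_-/a),
\]
which is the stated bound. Its right hand side is the Marchenko--Pastur density with ratio $c$ and upper edge $a$.
\end{proof}

\section{Edges and cusps}

\subsection{The master equations near a zero of the density}
Fix $a>0$ with $f(a)=0$, so that $\omega_1(a)=\tdl(a)$ and $\omega_2(a)=\delta(a)$ are real. The numbers $L_j=\int|s|g_j(a)^2d\alpha_j$, that is,
\[
L_1=c\int\frac{t\,\nu(dt)}{(1+\tdl(a)t)^2},\qquad L_2=\int\frac{t\,\tilde\nu(dt)}{(1+\delta(a)t)^2},
\]
are positive and finite. Let $R_j$ be the image of $\alpha_j$ by $s\mapsto\sigma=L_j(s-\omega_j(a))$. We set
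\[
R=R_1+R_2,\qquad \lambda=\frac{a^2-\|g_1(a)\|^2\|g_2(a)\|^2}{aL_1L_2}\ \ge0 .
\]
The measure $R$ has no atom at zero, and $P_j=\int\sigma^{-2}dR_j=\|g_j(a)\|^2/L_j^2$ is finite. With $P=a/(L_1L_2)$ we have $P^2-P_1P_2=\lambda P$. When $\int|\sigma|^{-3}dR<\infty$, we put $T_j=\int\sigma^{-3}dR_j$ and
\[
T=T_1+T_2=-\frac c{L_1^3}\int\frac{t^3\,\nu(dt)}{(1+\tdl(a)t)^3}-\frac1{L_2^3}\int\frac{t^3\,\tilde\nu(dt)}{(1+\delta(a)t)^3}.
\]

For real $x\ne a$ close to $a$, we use the local variables
\[
e=\frac{x-a}a,\quad h=w(x)-w(a),\quad \rho=|h|,\quad y=\Im h=\pi cxf(x),
\]
and $h_j=L_j(\omega_j(x)-\omega_j(a))$. We also need the integrals
\begin{align*}
V_j&=\int\frac{|h_j|^2\,dR_j}{\sigma^2|\sigma-h_j|^2},&
\Delta_j&=\int\Big(\frac1{|\sigma-h_j|^2}-\frac1{\sigma^2}\Big)dR_j,\\
S_j&=\int\frac{dR_j}{\sigma^2(\sigma-h_j)},&
\chi&=\int\frac1{\sigma^2}\min\Big(1,\frac{\rho^2}{\sigma^2}\Big)dR,
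\end{align*}
with $V=V_1+V_2$ and $\Delta=\Delta_1+\Delta_2$. Asymptotic notation refers to $x\to a$, with constants that may depend on $(c,\nu,\tilde\nu,a)$.

The difficulty is that $h_j$ may approach zero tangentially, along the support of $R_j$. Taylor expansions are then not available. Part (b) of the next lemma takes their place.

\begin{lemma}\label{local}
\leavevmode
\begin{enumerate}
\item[(a)] We have $h\ne0$, $h_j\sim h$, $\Im h_j\asymp y$, $e=(\lambda+o(1))h$ and $\sign(e)\Re h\ge-o(\rho)$.
\item[(b)] $\chi\lesssim V\lesssim|e|/\rho$.
\item[(c)] $(P_1+\Delta_1)(P_2+\Delta_2)\le P^2(1+e)^2$, with equality if $y>0$.
\item[(d)] Let $\psi_j=|\arg(1-h_j/\sigma)|\in[0,\pi]$, so that $\sin\psi_j=\Im h_j/|\sigma-h_j|$. Then
\[
c\int_a^xf=\sum_j\int\sign(\sigma)F(\psi_j)\,dR_j .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take $z=x$ and $z'=a$ in \eqref{two}. By weak continuity, $\ell_j\to L_j$ and $K_j\to\|g_j(a)\|^2$. This gives $h\neq0$, $h_j\sim h$ and $e=(\lambda+o(1))h$. Next, $y=\Im\omega_j\int|s||g_j(x)|^2d\alpha_j$, and this integral is bounded above and below. The last claim holds because $\Re(e\ell_1\ell_2/h)\ge0$ by \eqref{key}.

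(b) The first inequality follows from $|\sigma-h_j|\le3\max(|\sigma|,\rho)$. For the second, \eqref{key} gives $\rho^2\lesssim\|\Xi_x-\Xi_a\|^2\lesssim|e|/\rho$. Choose a compact set $U\not\ni\omega_2(a)$ with $\alpha_2(U)>0$. By (a), uniformly for $s_2\in U$,
\[
x(s_2-\omega_2(x))\,(\Xi_x-\Xi_a)(\cdot,s_2)=g_1(x)-(1+O(\rho))\,g_1(a).
\]
Integrating over $U$, we get
\[
L_1^2V_1=\|g_1(x)-g_1(a)\|^2\lesssim\|\Xi_x-\Xi_a\|^2+\rho^2\lesssim|e|/\rho .
\]
The same argument applies to $V_2$.

Part (c) restates \eqref{stab}. Part (d) is the difference of the formulas of Proposition~\ref{cdf} at $a$ and at $x$.
\end{proof}

\begin{lemma}\label{critical}
Assume that $\lambda=0$, and let $T_j(\rho)=\int_{|\sigma|>\rho}\sigma^{-3}dR_j$. Then $P_1=P_2=P$, and
\begin{gather}
P(h_2-h_1)=h_1^2S_1+O(e),\qquad (1+o(1))\,e=-\sum_jh_j^2S_j,\label{exact}\\
\rho^2\,|S_j-T_j(\rho)|\lesssim\sqrt{|e|\rho\chi}.\label{Sj}
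\end{gather}
If moreover $\int|\sigma|^{-3}dR<\infty$, then $S_j\to T_j$ and $e=-(T+o(1))h^2$.
\end{lemma}
\begin{proof}
At the point $a$ we have $L_1=-a\omega_2-\|g_1\|^2\omega_1$ and $L_2=-a\omega_1-\|g_2\|^2\omega_2$. When $\lambda=0$, this implies $aL_1=\|g_1\|^2L_2$. Hence $P_1=P_2=P$, and $a\omega_2(a)/L_1+a\omega_1(a)/L_2=-1$. Subtracting \eqref{master} at $x$ and at $a$,
\[
\frac{a\omega_2(x)}{L_1}e+P(h_2-h_1)=h_1^2S_1,\qquad
\frac{a\omega_1(x)}{L_2}e+P(h_1-h_2)=h_2^2S_2 .
\]
The first equation and the sum of the two give \eqref{exact}.

The integrand of $\rho(S_j-T_j(\rho))$ is bounded by a constant times
\[
\frac{|h_j|}{|\sigma||\sigma-h_j|}\cdot\frac1{|\sigma|}\min\Big(1,\frac\rho{|\sigma|}\Big).
\]
Its integral is thus $O(\sqrt{V\chi})$, and Lemma~\ref{local}(b) gives \eqref{Sj}.

If $\int|\sigma|^{-3}dR<\infty$, then $\chi=o(\rho)$ by dominated convergence. Hence $|e|\lesssim\rho^2+o(\rho\sqrt{|e|})$, so that $e=O(\rho^2)$. Now \eqref{Sj} shows that $S_j\to T_j$, and \eqref{exact} gives the last claim.
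\end{proof}

\subsection{Behavior of $\mu$ at an arbitrary edge}
Let $a>0$ be an edge. It is a \emph{left edge} if the gap lies on its left, and a \emph{right edge} otherwise. Write $M(\varepsilon)=\mu([a-\varepsilon,a+\varepsilon])$. At a left edge, define
\[
A(r)=R((0,r]),\qquad p(r)=\int_{(0,r]}\frac{dR}{\sigma^2},\qquad q(r)=r\int_{(r,\infty)}\frac{dR}{\sigma^3}.
\]
At a right edge, use the same definitions after replacing $R$ with its image by $\sigma\mapsto-\sigma$. Finally, let
\[
\varphi(r)=p(r)+q(r),\qquad W(r)=A(r)+r^2\big(q(r)-p(r)\big)_+ .
\]

\begin{theorem}\label{th-edge}
Let $a>0$ be an edge of $\mu$, and let $x\to a$ from the side opposite to the gap. Then $f(x)/\sqrt{|x-a|}$ has a finite limit. This limit is positive if and only if $\lambda=0$ and $\int|\sigma|^{-3}dR<\infty$. More precisely:
\begin{enumerate}
\item[(i)] If $\lambda=0$ and $\int|\sigma|^{-3}dR<\infty$, then $T>0$ at a left edge, $T<0$ at a right edge, and
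\[
f(x)\sim\frac1{\pi c\,a^{3/2}}\sqrt{\frac{x-a}{T}} .
\]
\item[(ii)] If $\lambda=0$ and $\int|\sigma|^{-3}dR=\infty$, then $f(x)=o(\sqrt{|x-a|})$. There is a constant $C$ such that, for all small $r>0$,
\[
M\big(C^{-1}r\varphi(r)\big)\le C\,W(r)\qquad\text{and}\qquad M\big(Cr\varphi(r)\big)\ge C^{-1}W(r).
\]
\item[(iii)] If $\lambda>0$, then $f(x)=o(|x-a|)$. For every $\eta\in(0,1/2)$ and all small $\varepsilon>0$,
\[
(1-\eta)\,A\Big(\frac{(1-\eta)\varepsilon}{a\lambda}\Big)\le c\,M(\varepsilon)\le(1+\eta)\,A\Big(\frac{(1+\eta)\varepsilon}{a\lambda}\Big).
\]
\end{enumerate}
\end{theorem}

The edges treated in \cite[Theorem~3.3]{CH} satisfy $\lambda=0$ and $0\notin\supp(R)$, so they form a subcase of (i). In that subcase, \cite{CH} shows in addition that $f$ is an analytic function of $\sqrt{|x-a|}$.

\begin{proof}
The substitution $(e,h,h_j,\sigma)\mapsto(-e,-\overline h,-\overline{h_j},-\sigma)$ preserves the conclusions of Lemmas~\ref{local} and~\ref{critical}. The only exception is the factor $(1+e)^2$, which we use only in the form $1+O(e)$. It is therefore enough to treat a left edge.

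On the gap, $\omega_j$ increases continuously to $\omega_j(a)$ and avoids $\supp(\alpha_j)$. Hence
\begin{equation}\label{hole}
R((-\sigma_0,0])=0\quad\text{for some }\sigma_0>0 .
\end{equation}

\smallskip
\emph{Proof of (i).} By Lemma~\ref{critical}, $e=-(T+o(1))h^2$. In the gap, $h$ is real and $e<0$, so $T\ge0$. As $a\in\supp(\mu)$, there are points $x\downarrow a$ with $f(x)>0$. At these points, \eqref{mono} and the relation $w=\kappa(1-z/\Omega)$ give $\rho^2\lesssim|e|$. Thus $T>0$. Since $\Im h\ge0$, we obtain $h\sim i\sqrt{e/T}$ as $x\downarrow a$, which is the claim.

\smallskip
\emph{Proof of (ii).} We have $\varphi(r)=\int_{(0,\infty)}\sigma^{-2}\min(1,r/\sigma)\,dR$. So $\varphi$ is nondecreasing and $\varphi(r)/r$ is nonincreasing. As $r\to0$, we have $\varphi(r)\to0$ and, by \eqref{hole}, $q(r)/r\to\infty$.

We first find the size of $e$ for $x\downarrow a$. By \eqref{hole}, each $T_j(\rho)$ is bounded below, so $\sum_jh_j^2T_j(\rho)\sim h^2q(\rho)/\rho$. Thus \eqref{exact} and \eqref{Sj} give
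\[
\big|e-(1+o(1))\rho q(\rho)\big|\lesssim\sqrt{e\rho\chi}.
\]
Since $\chi\lesssim\varphi(\rho)$, this yields $e\lesssim\rho\varphi(\rho)$. Since $\rho p(\rho)\le\rho\chi\lesssim e$ by Lemma~\ref{local}(b), it also yields $\rho q(\rho)\lesssim e$. Therefore
\begin{equation}\label{size}
e\asymp\rho\varphi(\rho).
\end{equation}
In particular $y\le\rho=o(\sqrt e)$, which is the first claim.

Next, $\Delta_j=V_j+2\Re(h_jS_j)=O(\varphi(\rho))$, by Lemma~\ref{local}(b), \eqref{Sj} and \eqref{size}. Lemma~\ref{local}(c) then shows that
\begin{equation}\label{Delta}
\Delta\le o(\varphi(\rho)),\qquad\text{and}\qquad|\Delta|=o(\varphi(\rho))\ \text{ when }y>0 .
\end{equation}
The integrand of $\Delta_j$ equals
\begin{equation}\label{integrand}
\frac{2\sigma\Re h_j-|h_j|^2}{\sigma^2|\sigma-h_j|^2},
\end{equation}
and the region $\sigma<0$ contributes $O(\rho)$ to $\Delta$.

For small $r$, consider the first point $x>a$ at which $\rho=r/9$, and the first one at which $\rho=12r$. Both tend to $a$ as $r\to0$, and $e\asymp r\varphi(r)$ at both. Since $M$ is monotone, it suffices to show that $M(ae)\lesssim W(r)$ at the former and $M(ae)\gtrsim W(r)$ at the latter.

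Let $\rho=r/9$. For $\sigma>r$ we have $\psi_j<\pi/2$ and $|\sigma-h_j|\ge5\sigma/6$. By Lemma~\ref{local}(d) and \eqref{Fbound},
\[
M(ae)\lesssim A(r)+y^3q(r)/r\le A(r)+y^2q(r).
\]
Suppose that $y>0$. On $(0,r]$ we use $y^2|\sigma-h_j|^{-2}\lesssim1$. On $(r,\infty)$, the quantity \eqref{integrand} is at most $3\rho/\sigma^3$. Hence
\[
y^2\Delta\le CA(r)-y^2p(r)+\tfrac13y^2q(r)+O(y^2r).
\]
With \eqref{Delta}, this gives $y^2(\frac56p(r)-\frac12q(r))\le CA(r)$ for small $r$. Since $\frac13q=(\frac56p-\frac12q)+\frac56(q-p)$ and $y\le r$, we get $y^2q(r)\lesssim W(r)$. This proves the upper bound.

Now let $\rho=12r$ and $r'=9r$. By Lemma~\ref{local}(a), the arguments of $h$ and $h_j$ are at most $2\pi/3$. For $\sigma>0$, the number $\psi_j$ is the angle at $\sigma$ in the triangle with vertices $0,\sigma,h_j$. If $\sigma\le r'$, then $\sigma<|h_j|$, so $\psi_j\ge(\pi-\arg h_j)/2\ge\pi/6$. If $\sigma>r'$, then $|\sigma-h_j|\le3\sigma$. The region $\sigma<0$ contributes $O(y^3)$ in Lemma~\ref{local}(d), which is negligible compared with $y^3q(r')/r'$. Thus
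\begin{equation}\label{lower}
M(ae)\gtrsim A(r')+y^3q(r')/r' .
\end{equation}
This is enough if $q(r)\le p(r)$ or if $A(r')\ge r^2q(r)/2$. In the remaining case,
\[
\frac{q(r')}{r'}\ge\frac{q(r)}r-\frac{A(r')}{r^3}\ge\frac{q(r)}{2r},
\qquad
p(r')\le p(r)+\frac{A(r')}{r^2}\le\frac32q(r)\le\frac13q(r').
\]
Assume that $\arg h\le\pi/6$. For $\sigma>r'=3\rho/4$, the numerator of \eqref{integrand} is then at least $(\sqrt3-\frac43-o(1))\sigma\rho\ge\sigma\rho/3$. In particular $|\sigma-h_j|\le\sigma$, and
\[
\Delta\ge\tfrac49q(r')-p(r')-O(\rho)\ge(\tfrac19-o(1))\,q(r')\gtrsim\varphi(\rho).
\]
This contradicts \eqref{Delta} for small $r$. So $\arg h\in[\pi/6,2\pi/3]$ and $y\ge\rho/2$. Now \eqref{lower} gives $M(ae)\gtrsim A(r)+r^2q(r)\ge W(r)$.

\smallskip
\emph{Proof of (iii).} Let $x=a+\varepsilon$ and $r=e/\lambda$. By Lemma~\ref{local}(a), $h_j\sim h\sim r$. Hence $y=o(r)$, which is the first claim.

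Let $I=((1-\eta)r,(1+\eta)r]$ and $M_I=\sum_j\int_IF(\psi_j)\,dR_j$, so that $0\le M_I\le R(I)$. Outside $I$ we have $|\sigma-h_j|\gtrsim|\sigma|$, so $\int_{I^c}|\sigma-h_j|^{-2}dR_j\to P_j$ by dominated convergence. If $y>0$, equality holds in Lemma~\ref{local}(c). As $P_1P_2<P^2$, this forces $\sum_j\int_I|\sigma-h_j|^{-2}dR_j\gtrsim1$. Since $|\sigma-h_j|\le r$ on $I$, we deduce from \eqref{Fbound} that $M_I\gtrsim y^3/r$. This is trivially true when $y=0$.

In Lemma~\ref{local}(d), the regions $\sigma<0$ and $\sigma>(1+\eta)r$ contribute
\[
O\Big(y^3\int_{|\sigma|>r}|\sigma|^{-3}dR\Big)=o(y^3/r)=o(M_I).
\]
On $(0,(1-\eta)r]$, we have $F(\psi_j)\to1$ uniformly. Therefore
\[
cM(\varepsilon)=(1+o(1))\big(A((1-\eta)r)+M_I\big),
\]
which gives the result.
\end{proof}

\subsection{Characterization of the cusps}
The next theorem applies to every positive zero of $f$, whether or not it is isolated.

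\begin{theorem}\label{th-cusp}
Let $a>0$ and $f(a)=0$. Then the two-sided limit of $f(x)/|x-a|^{1/3}$ at $a$ exists. It is positive if and only if
\[
\lambda=0,\qquad\int\sigma^{-4}dR<\infty\qquad\text{and}\qquad T=0 .
\]
In that case $Q=\int\sigma^{-4}dR-(T_1^2+T_2^2)/P$ is positive, and the limit equals $\sqrt3/(2\pi c\,a^{4/3}Q^{1/3})$.
\end{theorem}
\begin{proof}
If the ratio does not tend to zero, then $e=O(\rho^3)$ along a sequence $x\to a$. Lemma~\ref{local}(a) gives $\lambda=0$. Lemma~\ref{local}(b) gives $\chi=O(\rho^2)$ along the sequence, whence $\int\sigma^{-4}dR<\infty$. Lemma~\ref{critical} then gives $T=0$.

Conversely, assume these three conditions. By Lemma~\ref{critical}, $e=o(\rho^2)$ and $P(h_2-h_1)=T_1h^2+o(\rho^2)$. Write $S_j=T_j+h_j\int\sigma^{-2}v_j\,dR_j$, where $v_j=1/(\sigma(\sigma-h_j))$. The squared norm of $v_j$ in $L^2(R_j)$ is $V_j/|h_j|^2\lesssim|e|/\rho^3$. As $T_2=-T_1$, Equation~\eqref{exact} becomes
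\[
-(1+o(1))\,e=-\frac{2T_1^2}{P}h^3+\sum_jh_j^3\int\sigma^{-2}v_j\,dR_j+o(\rho^3).
\]
By the Cauchy--Schwarz inequality, $|e|\lesssim\rho^3+\sqrt{|e|\rho^3}$, so $e=O(\rho^3)$. Thus $v_j$ is bounded in $L^2(R_j)$, and it converges weakly to $\sigma^{-2}$. We obtain $e=-(Q+o(1))h^3$.

We have $Q\ge0$ because $T_j^2\le P\int\sigma^{-4}dR_j$, and $Q\ne0$ by Proposition~\ref{holder}. The constraints $\Im h\ge0$ and $\sign(e)\Re h\ge-o(\rho)$ select the cube root: $\arg h\to\pi/3$ as $x\downarrow a$, and $\arg h\to2\pi/3$ as $x\uparrow a$. In both cases $y\sim\frac{\sqrt3}2(|e|/Q)^{1/3}$.
\end{proof}

\subsection{Behavior of $\mu$ at the origin}
Recall that $k_1=c\nu((0,\infty))$ and $k_2=\tilde\nu((0,\infty))$. Let $m_j=\int|s|\,d\alpha_j$, that is, $m_1=c\int_{t>0}t^{-1}\nu(dt)$ and $m_2=\int_{t>0}t^{-1}\tilde\nu(dt)$.

\begin{theorem}\label{th-zero}
\leavevmode
\begin{enumerate}
\item[(i)] Let $k_1=k_2=k$. For $u\in(0,k)$, define $r_1,r_2,x>0$ by
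\[
c\int_{t>0}\frac{r_1\,\nu(dt)}{r_1+t}=\int_{t>0}\frac{r_2\,\tilde\nu(dt)}{r_2+t}=u,\qquad x=(k-u)r_1r_2 .
\]
Then $u/8\le c\mu((0,x])\le2u$. If $m_1m_2<\infty$, then
\[
f(x)\sim\frac1{\pi c}\sqrt{\frac{m_1m_2}{kx}}\qquad\text{as }x\downarrow0 .
\]
Otherwise $\mu((0,x])/\sqrt x\to\infty$.
\item[(ii)] Let $k_1<k_2$, and define $\theta>0$ by $\int\theta t(1+\theta t)^{-1}\tilde\nu(dt)=k_1$. For every $\eta\in(0,1/2)$ and all small $x>0$,
\[
(1-\eta)\,\nu\Big(\Big(0,\frac{(1-\eta)\theta x}{k_1}\Big]\Big)\le\mu((0,x])\le(1+\eta)\,\nu\Big(\Big(0,\frac{(1+\eta)\theta x}{k_1}\Big]\Big).
\]
\end{enumerate}
\end{theorem}
The case $k_1>k_2$ is symmetric, since exchanging $\alpha_1$ and $\alpha_2$ does not change the restriction of $c\mu$ to $(0,\infty)$.

\begin{proof}
By dominated convergence, $w(z)\to\min(k_1,k_2)$ as $z\to0$ along any ray in $\CC_+$. By Proposition~\ref{holder}, applied to rays of small argument, the same is true along the positive axis.

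(i) Let $U(z)=k-w(z)=\int sg_j\,d\alpha_j$. Then $U(-x)=c\int_{t>0}x(x+t)^{-1}\mu(dt)$ is an increasing bijection from $(0,\infty)$ onto $(0,k)$. The relations of the statement hold with $u=U(-x)$ and $r_j=1/\omega_j(-x)$. The bound $c\mu((0,x])\le2u$ is immediate.

By \eqref{apriori}, $\zeta\mapsto\Re U(-\zeta^2)$ is a nonnegative harmonic function on the right half plane. Harnack's inequality, followed by a splitting of the integral at $t=x$, gives
\[
u\le4\,U(-x/16)\le4\big(c\mu((0,x])+u/8\big).
\]
This is the lower bound. As $x\to0$ we have $u/r_j\to m_j$, so $u^2/x\to m_1m_2/k$. This settles the case $m_1m_2=\infty$.

Assume now that $m_1m_2<\infty$, and evaluate all functions at $x\downarrow0$. By \eqref{apriori},
\[
\|sg_j\|^2=k-2\Re w+\|\omega_jg_j\|^2\le2|U|\to0 ,
\]
so $|\omega_j|\to\infty$. In $\omega_jU=\int s\omega_jg_j\,d\alpha_j$, the part $|s|\le|\omega_j|/2$ tends to $m_j$ by dominated convergence. The other part is at most
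\[
|\omega_j|\,\|sg_j\|\,\alpha_j(\{|s|>|\omega_j|/2\})^{1/2}=o\big(\sqrt{|\omega_jU|}\big).
\]
Hence $\omega_jU\to m_j$, and $U^2\sim m_1m_2/(\omega_1\omega_2)\sim-xm_1m_2/k$. Since $\pi cxf(x)=|\Im U|$, the result follows.

(ii) Let $\omega$ be a limit point, possibly infinite, of $\omega_2(x)$ as $x\downarrow0$. Let $\xi=\omega/(\omega-s)$, with $\xi=1$ if $\omega=\infty$. By \eqref{apriori}, $\xi$ is a weak limit of $-\omega_2g_2$, and $\|\xi\|^2\le k_1=\int\xi\,d\alpha_2$. The equality rules out $\omega=0$, $\omega=\infty$ and $\omega\notin\RR$. The inequality rules out $\omega<0$, for which $\xi^2>\xi$. Hence $\omega_2(x)\to\theta$. Moreover $0<\xi<1$, so $\|\xi\|^2<k_1$.

Put $B=k_1/(\theta x)$. Then $\omega_1=-w/(x\omega_2)\sim-B$, and $v=\Im\omega_1/B\to0$. By \eqref{imag}, $\Im\omega_2=O(v)$. Proposition~\ref{cdf} gives
\[
c\mu((0,x])=\int F\big(\pi-\arg(\omega_1-s)\big)\,\alpha_1(ds)+O(v^3).
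\]
Let $I=\{B/(1+\eta)\le|s|<B/(1-\eta)\}$, and let $M_I\le\alpha_1(I)$ be its contribution to the integral. The integrand is $O(v^3)$ for smaller $|s|$, and it tends uniformly to $1$ for larger $|s|$.

If $v>0$, equality holds in \eqref{stab}, so $B^2\|g_1\|^2\to k_1^2/\|\xi\|^2>k_1$. On the other hand, $B^2\int_{I^c}|g_1|^2d\alpha_1\to k_1$ by bounded convergence. Thus $\int_I|Bg_1|^2d\alpha_1\gtrsim1$. By \eqref{Fbound} and H\"older's inequality,
\[
M_I\gtrsim v^3\int_I|Bg_1|^3d\alpha_1\gtrsim v^3\alpha_1(I)^{-1/2}.
\]
As $\alpha_1(I)\to0$, we get $v^3=o(M_I)$. In all cases, therefore,
\[
c\mu((0,x])=(1+o(1))\big(\alpha_1(\{|s|\ge B/(1-\eta)\})+M_I\big),
\]
which gives the result in the variable $t=1/|s|$.
\end{proof}

\subsection{Examples and optimality}
When $\tilde\nu=\dirac_1$, put $\omega_1=-1/u$ with $u>0$ outside $\supp(\nu)$. Then \eqref{master} and the inequality in Proposition~\ref{known}(c) read
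\begin{equation}\label{SC}
x=x(u)=u+c\int\frac{tu}{u-t}\,\nu(dt),\qquad x'(u)=1-c\int\frac{t^2\,\nu(dt)}{(u-t)^2}>0 .
\end{equation}

\begin{enumerate}
\item \emph{The three cases of Theorem~\ref{th-edge} occur.} Take $\tilde\nu=\dirac_1$ and $\nu(dt)=(\beta+1)(1-t)^\beta dt$ on $[0,1]$, with $\beta>1$. If $c\le c_*=\beta(\beta-1)/2$, then \eqref{SC} holds for all $u>1$. So the upper edge is $a=x(1)$, with $\omega_1(a)=-1$ and $A(r)\asymp r^{\beta+1}$. For $c<c_*$ we have $\lambda>0$ and $M(\varepsilon)\asymp\varepsilon^{\beta+1}$, in agreement with \cite{KLP}. For $c=c_*$ we have $\lambda=0$ and
\[
M(\varepsilon)\asymp
\begin{cases}
\varepsilon^{1+1/\beta}&\text{if }1<\beta<2,\\
\varepsilon^{3/2}|\log\varepsilon|^{-1/2}&\text{if }\beta=2,\\
\varepsilon^{3/2}&\text{if }\beta>2.
\end{cases}
\]
The last line is a square root edge with $0\in\supp(R)$, which \cite[Theorem~3.3]{CH} does not cover.

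\item \emph{The tail of $\nu$ at infinity can shape a finite edge.} Let $\nu$ be the exponential law of mean one, let $\tilde\nu=\frac12(\dirac_1+\dirac_{1/3})$, and let $c>8$. The function $\omega\mapsto\int\omega(\omega-s)^{-1}d\alpha_2$ increases on $(-3,-1)$ and vanishes at $-2$. So each small $\omega_1>0$ determines a real solution of \eqref{master}. As $\omega_1\downarrow0$, this solution satisfies $\omega_2\to-2$, $x\to c/2$ and $\|g_1\|^2\|g_2\|^2\to2c<c^2/4$. Since $0\in\supp(\alpha_1)$, Proposition~\ref{known}(c) shows that $a=c/2$ is a right edge. Here $L_1=c$, $L_2=2$, $a\lambda=(c-8)/8$, and $A(r)=c\exp(-c/r)$ for small $r$. Therefore
\[
\varepsilon\log M(\varepsilon)\longrightarrow-c(c-8)/8\qquad\text{as }\varepsilon\to0 .
\]

\item \emph{The exponents of Section~\ref{sec-global} are optimal.} Let $\tilde\nu=\dirac_1$ and let $\nu$ consist of two positive atoms. Between these atoms, $\int t^2(u-t)^{-2}\nu(dt)$ has a nondegenerate minimum $1/c_0$. For $c=c_0-\eta^2$, the inequality in \eqref{SC} holds there on an interval of length $\asymp\eta$. Its image is a gap of length $\asymp\eta^3$, across which $w=c\int t(t-u)^{-1}\nu(dt)$ varies by $\asymp\eta$. At the two edges of this gap, $|T|\asymp|x''(u)|\asymp\eta$, so the limit in Theorem~\ref{th-edge} is $\asymp\eta^{-1/2}$. With constants that are locally bounded in $c$, one can thus neither increase the H\"older exponent $1/3$ of Proposition~\ref{holder} nor decrease the exponent $1/6$ of Theorem~\ref{th-unif}(i).
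\end{enumerate}

\appendix
\section{Proof of Lemma \ref{reduc}}
For a probability measure $\tau$ on $\RR_+$, write $w_\tau(\zeta)=\int t(t-\zeta)^{-1}\tau(dt)$. We use the subordination theorem of \cite{Bia98,BB}, in the form given in \cite[Section~2]{Ji}. Let $\nu_1,\nu_2\ne\dirac_0$ be probability measures on $\RR_+$, and let $\tau=\nu_1\boxtimes\nu_2$ be their free multiplicative convolution. Then $\tau\neq\dirac_0$, and there are holomorphic maps $\Omega_1,\Omega_2:\CC_+\to\CC_+$ such that
\[
w_\tau=w_{\nu_1}\circ\Omega_1=w_{\nu_2}\circ\Omega_2,\qquad
\Omega_1(\zeta)\Omega_2(\zeta)=\zeta\big(1-1/w_\tau(\zeta)\big).
\]
Take for $\nu_1$ the image of $\frac c\kappa\nu+(1-\frac c\kappa)\dirac_0$ by $t\mapsto\kappa t$, and take $\nu_2=\frac1\kappa\tilde\nu+(1-\frac1\kappa)\dirac_0$.

Fix $z\in\CC_+$, and let $-1/\zeta$ be the value at $z$ of the function $\omega_1$ of the triple $(1,\tau,\dirac_1)$. Then $\zeta\in\CC_+$. By \eqref{master0}, the function $w$ of this triple takes the value $w_\tau(\zeta)$ at $z$, and $z=\zeta(1-w_\tau(\zeta))$. Put $\tdl=-\kappa/\Omega_1(\zeta)$ and $\delta=-1/\Omega_2(\zeta)$. These numbers lie in $\CC_+$ and satisfy
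\[
-z\delta\tdl=\kappa w_\tau(\zeta)=c\int\frac{t\tdl}{1+t\tdl}\,\nu(dt)=\int\frac{t\delta}{1+t\delta}\,\tilde\nu(dt).
\]
This is \eqref{master0} for $(c,\nu,\tilde\nu)$. By uniqueness, $w(z)=\kappa w_\tau(\zeta)$. This identifies the law associated with $(1,\tau,\dirac_1)$, and it gives $\zeta=\Omega(z)$. \qed

\end{document}
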